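\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Prob}{\mathrm{Prob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Probability distributions of multi--species $q$--TAZRP and ASEP\\ by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Kuan's contour integral formulas for the multi--species $q$--TAZRP and ASEP with $q$--exchangeable initial conditions.

For the $q$--TAZRP, one time--reversal identity removes the species from the master equation. It replaces both the theory of double cosets and the later approach by fusion. The single--species formulas are proved here as well. For ASEP, we deduce the initial value of the Tracy--Widom integral from the fact that it commutes with the generator.
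\end{abstract}

\section{Introduction}

The transition probabilities of $N$ particles on $\mathbb{Z}$ are given by $N$--fold contour integrals for the asymmetric simple exclusion process (ASEP) \cite{TW} and for the $q$--deformed totally asymmetric zero range process ($q$--TAZRP) of \cite{SW}; see \cite{KL} for constant rates and \cite{WW} for site--dependent rates. Both models have multi--species versions \cite{L,T}. Kuan \cite{K} showed that, for $q$--exchangeable initial conditions, the multi--species distribution is the single--species one times an explicit factor.

For the $q$--TAZRP, the proof in \cite{K} encodes configurations as double cosets of parabolic subgroups. It treats distinct species by an induction over configurations, merges species with a decomposition theorem for Coxeter groups, and quotes \cite{WW} for the integral. The preservation of $q$--exchangeability was derived again in \cite{KFus}, by fusing the multi--species ASEP into a process that degenerates to the $q$--TAZRP. Bufetov \cite{B} obtains the same processes from random walks on Hecke algebras, with the $q$--TAZRP again arising as a limit.

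In this paper we work directly with occupation numbers, for all species multiplicities at once. After division by an explicit weight, the master equation becomes the backward equation of a $q$--TAZRP in which particles move left and the order of priority is reversed. The total jump rate from a site does not depend on the species present, so a solution that does not depend on the species at time $0$ never does. This is Lemma \ref{reversal}, and it is the whole reduction to one species. It needs no Coxeter groups, no induction over configurations, no merging of species and no limit.

The count of inversions behind that lemma already occurs in \cite{K}, in the separate proof of stationarity (Theorem 3.4 there). Our observation is that the computation still works after an arbitrary function of the positions is inserted, and that it then gives the time--dependent theorem. For one species, this time reversal is the PT symmetry of \cite{BCPS}.

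We also prove the single--species formulas, so that no result about either model is quoted. For the $q$--TAZRP, this part is a condensed form of the Bethe Ansatz argument of \cite{KL,WW}. For ASEP, the reduction to one species is the known detailed balance argument (\cite[Section 4]{K}, \cite[Proposition 3.1]{BB}), and the difficulty lies in evaluating the integral at time $0$. Tracy and Widom do this by changing variables, shrinking contours and cancelling residues in pairs \cite[Section II.B]{TW2}. Lemma \ref{ASEPinitial} replaces these steps with a commutation argument, which we have not found in the literature.

Section \ref{sec:background} collects notation and two standard lemmas. The main theorem, on the $q$--TAZRP, is proved in section \ref{sec:TAZRP}. Section \ref{sec:ASEP} treats ASEP and is independent of section \ref{sec:TAZRP}. Statements of \cite{K} are cited from its arXiv version. They need some corrections of normalization, which are listed in Remarks \ref{compare} and \ref{compareASEP}.

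\section{Background and preliminary lemmas}\label{sec:background}

\subsection{$q$--notation}

Throughout, $0<q<1$, $[k]_q=(1-q^k)/(1-q)$ and $[k]_q^!=[1]_q\cdots[k]_q$. For non--negative integers $a_1,\ldots,a_n$, put $a_{<j}=\sum_{i<j}a_i$ and $a_{>j}=\sum_{i>j}a_i$. Telescoping in either direction gives
\begin{equation}\label{telescope}
\sum_{j=1}^n q^{a_{<j}}[a_j]_q=[a_1+\cdots+a_n]_q=\sum_{j=1}^n q^{a_{>j}}[a_j]_q .
\end{equation}

Fix $\bN=(N_1,\ldots,N_n)$ with sum $N$. A \emph{word} is a sequence $\kappa=(\kappa_1,\ldots,\kappa_N)$ in which the letter $j$ occurs $N_j$ times. Set
$$
\inv(\kappa)=\#\{a<c:\kappa_a>\kappa_c\},\qquad
C_{\bN}=\frac{[N_1]_q^!\cdots[N_n]_q^!}{[N]_q^!},\qquad
\nu(\kappa)=C_{\bN}\,q^{\inv(\kappa)} .
$$

\begin{lemma}[MacMahon]\label{MacMahon}
We have $\sum_\kappa q^{\inv(\kappa)}=1/C_{\bN}$, so $\nu$ is a probability measure on words.
\end{lemma}
\begin{proof}
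A first letter $j$ takes part in $N_{<j}$ inversions. By induction on $N$, the sum is therefore
$\frac{[N-1]_q^!}{\prod_i[N_i]_q^!}\sum_j q^{N_{<j}}[N_j]_q$. Now apply \eqref{telescope}.
\end{proof}

\subsection{The multi--species $q$--TAZRP state space}\label{sec:state}

A configuration is an array $\xi=(\xi_j^z)$ of non--negative integers with $\sum_{z}\xi_j^z=N_j$, where $\xi^z_j$ counts the particles of species $j$ at $z\in\mathbb{Z}$. Forgetting the species leaves the vector of positions
$$
\x(\xi)\in\mathcal{W}_N=\{\x\in\mathbb{Z}^N: x_1\geq\cdots\geq x_N\}.
$$
We write $m_z=m_z(\x)$ for the number of coordinates of $\x$ equal to $z$. Let
$$
l(\xi)=\sum_{z>z'}\ \sum_{i>j}\xi_i^{z}\,\xi_j^{z'}
$$
be the number of pairs of particles in which the larger species number lies strictly to the right.

The following dictionary is needed only to compare with \cite{K}. Let $k_1\leq\cdots\leq k_N$ be the sorted word. In \cite{K}, a pair $(\x,\sigma)$ with $\sigma\in S_N$ places a particle of species $\kappa_a=k_{\sigma(a)}$ at $x_a$. The permutations giving $\xi$ form a double coset, and $\xi$ is labelled by the one whose length $l(\sigma)$, the number of inversions, is least. Every $\sigma$ giving $\xi$ has $l(\sigma)\geq\inv(\kappa)\geq l(\xi)$. Both inequalities become equalities if the letters at each site are sorted and $\sigma$ increases along equal letters. So the least length is $l(\xi)$. The numbers $L_{ij}$ of \cite{K} are the $\xi_j^z$ at occupied sites.

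\subsection{Master equations and Bethe amplitudes}\label{sec:Bethe}

Every generator $M$ below has bounded jump rates and finitely many nonzero entries in each row and column. A finitely supported initial law $p_0$ thus evolves as $p_0e^{tM}=\sum_k t^kp_0M^k/k!$. Conversely, suppose the entries of $p_t$ are entire in $t$, with $\partial_tp_t=p_tM$ and $p_0$ finitely supported. Then $p_t=p_0e^{tM}$, by comparing Taylor coefficients. The same holds for column vectors. Our contour integrals are entire in $t$, so each is determined by its equation and its initial value.

Given a polynomial $f(u,v)$ and $\tau\in S_N$, define
\begin{equation}\label{amplitude}
A_\tau(w)=\prod_{\substack{i<j\\ \tau(i)>\tau(j)}}\left(-\frac{f(w_{\tau(j)},w_{\tau(i)})}{f(w_{\tau(i)},w_{\tau(j)})}\right).
\end{equation}
Let $s_k$ be the transposition $(k\ \ k+1)$ and $e_k$ the $k$th unit vector of $\mathbb{Z}^N$.

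\begin{lemma}[Bethe's cancellation]\label{cancel}
If $\Phi_{\tau s_k}=\Phi_\tau$ for all $\tau\in S_N$, then $\sum_\tau A_\tau\, f(w_{\tau(k)},w_{\tau(k+1)})\,\Phi_\tau=0$.
\end{lemma}
\begin{proof}
If $\alpha=\tau(k)<\beta=\tau(k+1)$, then $A_{\tau s_k}=-A_\tau f(w_\alpha,w_\beta)/f(w_\beta,w_\alpha)$. So the terms $\tau$ and $\tau s_k$ cancel.
\end{proof}

\section{$q$--TAZRP}\label{sec:TAZRP}

\subsection{Dynamics}

Let $(b_z)_{z\in\mathbb{Z}}$ be positive and bounded. In the configuration $\xi$, one particle of species $j$ moves from $z$ to $z+1$ at rate
$$
b_z\,q^{\xi^z_{<j}}\,[\xi_j^z]_q .
$$
Denote the generator by $L$. By \eqref{telescope}, the total rate of leaving $\xi$ is $\sum_z b_z[m_z]_q$. When $n=1$, we write $P_\y(\x;t)$ for the transition probabilities.

\subsection{Initial conditions}

\begin{definition}\label{exchangeable}
The $q$--exchangeable initial condition supported at $\y\in\mathcal{W}_N$ is obtained by sampling a word $\kappa$ from $\nu$ and placing a particle of species $\kappa_a$ at $y_a$ for each $a$.
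\end{definition}

See \cite{GO} for $q$--exchangeability of words. A word that produces $\xi$ has $l(\xi)$ inversions between different sites, and its letters can be ordered freely within each site. Applying Lemma \ref{MacMahon} at each site, a configuration with $\x(\xi)=\y$ has probability
\begin{equation}\label{Lambda}
\Lambda(\xi):=C_{\bN}\,q^{l(\xi)}\prod_z\frac{[\xi_1^z+\cdots+\xi_n^z]_q^!}{[\xi_1^z]_q^!\cdots[\xi_n^z]_q^!}.
\end{equation}
We use \eqref{Lambda} to define $\Lambda$ on all configurations.

\subsection{Statement of the main theorem}

In this section $f(u,v)=u-qv$. Thus $A_\tau$ is the product of
\begin{equation}\label{Smatrix}
S_{(\beta,\alpha)}=\frac{qw_\beta-w_\alpha}{w_\beta-qw_\alpha}
\end{equation}
over the pairs $\beta>\alpha$ with $\beta$ preceding $\alpha$ in $\tau(1),\ldots,\tau(N)$. Let
$F_y^x(w)=\prod_{k=y}^x\frac{b_k}{b_k-w}$ for $x\geq y$, and extend this by $F_y^x(w)=\prod_{k=x+1}^{y-1}\frac{b_k-w}{b_k}$ for $x<y$. For $\x\in\mathbb{Z}^N$ define
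$$
I_t(\y,\x)=\left(\frac{1}{2\pi i}\right)^N\int_{\mathcal{C}_R}\cdots\int_{\mathcal{C}_R}\sum_{\tau\in S_N}A_\tau\prod_{j=1}^N\left[F_{y_{\tau(j)}}^{x_j}(w_{\tau(j)})\,e^{-w_jt}\right]dw_1\cdots dw_N,
$$
where $\mathcal{C}_R$ is the positively oriented circle $|w|=R>\sup_z b_z$.

\begin{theorem}[{\cite[Theorem 3.2]{K}}]\label{Main}
Start the multi--species $q$--TAZRP from the $q$--exchangeable initial condition supported at $\y$. Then for every $t\geq 0$ and every configuration $\xi$, with $\x=\x(\xi)$,
\begin{align}
\Prob(\xi\text{ at time }t)&=\Lambda(\xi)\,P_\y(\x;t)\label{factor}\\
&=\frac{q^{l(\xi)}}{[N]_q^!}\cdot\frac{\prod_j[N_j]_q^!}{\prod_{z,j}[\xi_j^z]_q^!}\cdot\left(\prod_{k=1}^N\frac{-1}{b_{x_k}}\right)I_t(\y,\x).\label{formula}
\end{align}
\end{theorem}

\begin{remark}\label{compare}
By section \ref{sec:state}, this is the statement in \cite{K}, up to two corrections that are forced at $t=0$.

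(a) The factor $\prod_k(-1/b_{x_k})$ is present in \cite{WW} but omitted in \cite{K}. For one particle, $I_0(y,y)=-b_y$.

(b) Read literally, Definition 3.1 of \cite{K} gives $\xi$ an initial weight proportional to $q^{l(\xi)}$, without factorials. This agrees with \eqref{Lambda} if the $y_a$ are distinct or if all $N_j=1$. In general, \eqref{Lambda} is the law prescribed by the formula at $t=0$. It is also the law used by the proof in \cite{K}, which starts from distinct species and merges them. For example, if $\bN=(2,1)$ and $\y=(1,0,0)$, the two initial configurations must have probabilities in the ratio $(1+q):q^2$, not $1:q^2$.
\end{remark}

\subsection{Proof of the main theorem}

\subsubsection{Removing the species}

Define the weights
$$
\mu(\xi)=q^{l(\xi)}\prod_{z,j}\frac{b_z^{-\xi_j^z}}{[\xi_j^z]_q^!},\qquad
W(\x)=\prod_z b_z^{m_z}[m_z]_q^!,
$$
so that $\Lambda(\xi)=C_{\bN}\,\mu(\xi)W(\x(\xi))$. If $z$ is occupied, let $\x^{z\to z-1}\in\mathcal{W}_N$ be obtained from $\x$ by lowering the last coordinate equal to $z$ by one. The left--moving single--species $q$--TAZRP has generator
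$$
(Gu)(\x)=\sum_{z:\,m_z>0}b_z[m_z]_q\left(u(\x^{z\to z-1})-u(\x)\right).
$$
For a function $u$ on $\mathcal{W}_N$, write $\mu\cdot u$ for the row vector $\xi\mapsto\mu(\xi)u(\x(\xi))$.

\begin{lemma}\label{reversal}
For every function $u$ on $\mathcal{W}_N$, we have $(\mu\cdot u)L=\mu\cdot(Gu)$.
\end{lemma}
\begin{proof}
Fix $\xi$, with positions $\x$. The configurations $\eta$ that can jump to $\xi$ arise from $\xi$ by moving one particle, of species $j$ say, from $z$ back to $z-1$. This particle gains an inversion with each larger species at $z$, and loses one with each smaller species at $z-1$. Hence
$$
\frac{\mu(\eta)}{\mu(\xi)}=q^{\xi^z_{>j}-\xi^{z-1}_{<j}}\,\frac{b_z\,[\xi_j^z]_q}{b_{z-1}\,[\xi_j^{z-1}+1]_q},
\qquad
L(\eta,\xi)=b_{z-1}\,q^{\xi^{z-1}_{<j}}\,[\xi_j^{z-1}+1]_q ,
$$
and multiplying gives
$$
\mu(\eta)L(\eta,\xi)=\mu(\xi)\,b_z\,q^{\xi^z_{>j}}[\xi_j^z]_q .
$$
The positions $\x(\eta)=\x^{z\to z-1}$ do not depend on $j$. Summing over $j$ with \eqref{telescope}, the off--diagonal terms of $((\mu\cdot u)L)(\xi)$ add up to $\mu(\xi)\sum_zb_z[m_z]_q\,u(\x^{z\to z-1})$. The diagonal term is $-\mu(\xi)\sum_zb_z[m_z]_q\,u(\x)$.
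\end{proof}

The initial law is $C_{\bN}\,\mu\cdot u_0$, where $u_0=W(\y)1_{\{\y\}}$. Applying the lemma to each term of the exponential series,
\begin{equation}\label{solution}
\Prob(\xi\text{ at time }t)=C_{\bN}\,\mu(\xi)\,u_t(\x),\qquad u_t:=e^{tG}u_0 .
\end{equation}
For a single species, $C_{\bN}=1$ and $\mu=1/W$, so \eqref{solution} says that $u_t(\x)=W(\x)P_\y(\x;t)$. Substituting this back into \eqref{solution} proves \eqref{factor}.

\subsubsection{The contour integral}

At this point one could finish, as \cite{K} does, by quoting \cite[Theorem 1.1]{WW}, which is \eqref{formula} for $n=1$. We give the proof instead. By \eqref{solution}, we need $I_t(\y,\x)=(-1)^Nu_t(\x)$ on $\mathcal{W}_N$. By section \ref{sec:Bethe}, this follows from the next lemma.

\begin{lemma}\label{integral}
On $\mathcal{W}_N$, the function $I_t=I_t(\y,\cdot)$ satisfies \textup{(a)} $\partial_tI_t=GI_t$ and \textup{(b)} $I_0=(-1)^NW(\y)1_{\{\y\}}$.
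\end{lemma}
\begin{proof}
(a) Let $(\nabla_ku)(\x)=b_{x_k}(u(\x-e_k)-u(\x))$. Since $b_x(F_y^{x-1}-F_y^x)=-wF_y^x$, applying $\nabla_k$ multiplies the $\tau$--term of the integrand by $-w_{\tau(k)}$. Thus $\partial_tI_t=\sum_k\nabla_kI_t$. If $x_k=x_{k+1}$, the product over $j$ in the integrand is unchanged by $\tau\mapsto\tau s_k$, so Lemma \ref{cancel} gives $\nabla_kI_t=q\nabla_{k+1}I_t$ at $\x$. The $m_z$ indices $k$ with $x_k=z$ therefore contribute $1+q+\cdots+q^{m_z-1}$ times the contribution of the last one. This is the $z$--term of $GI_t$.

(b) We use induction on $N$, the case $N=0$ being trivial. Fix $\tau$, and put $a=\tau(1)$ and $c=\tau^{-1}(1)$. With the other variable on $\mathcal{C}_R$, the factor \eqref{Smatrix} is holomorphic in $|w_\alpha|\leq R$. It is also holomorphic in $|w_\beta|\geq R$, with value $q$ at $w_\beta=\infty$. In $A_\tau$, the index $1$ occurs only as an $\alpha$, and the index $a$ occurs only as a $\beta$, exactly $a-1$ times. Consequently:
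\begin{itemize}
\item if $x_c<y_1$, then $F_{y_1}^{x_c}$ is a polynomial and the $w_1$--integral vanishes;
\item if $x_1>y_a$, then $F_{y_a}^{x_1}(w)=O(w^{-2})$ at infinity and the $w_a$--integral vanishes.
\end{itemize}
So the $\tau$--term is zero unless $x_1\leq y_a\leq y_1\leq x_c\leq x_1$. This forces $x_1=y_1$ and $a\leq m$, where $m$ is the multiplicity of $y_1$ in $\y$.

Suppose that $x_1=y_1$ and $a\leq m$. Then $F_{y_a}^{x_1}(w)=b_{y_1}/(b_{y_1}-w)$, and expanding the $w_a$--contour to infinity produces the constant $-b_{y_1}q^{a-1}$. Deleting $y_a$ from $\y$ leaves $\y'=(y_2,\ldots,y_N)$. The remaining integrals, summed over all $\tau$ with $\tau(1)=a$, therefore form $I_0(\y',\x')$, where $\x'=(x_2,\ldots,x_N)$. Summing over $a$ gives
$$
I_0(\y,\x)=-1_{\{x_1=y_1\}}\,b_{y_1}[m]_q\,I_0(\y',\x').
$$
Since $W(\y)=b_{y_1}[m]_qW(\y')$, the claim follows.
\end{proof}

This completes the proof of Theorem \ref{Main}.

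\begin{remark}
Taking $u\equiv1$ in Lemma \ref{reversal} gives $\mu L=0$ for arbitrary $(b_z)$. For constant $b_z$, this is the stationarity identity established in the proof of \cite[Theorem 3.4]{K}.
\end{remark}

\section{Multi--species ASEP}\label{sec:ASEP}

\subsection{Definition and statement}

Let $\mathcal{W}_N^+=\{\x\in\mathbb{Z}^N:x_1>\cdots>x_N\}$. The single--species ASEP has generator $Q$ on $\mathcal{W}_N^+$: each particle jumps one step right at rate $1$ and one step left at rate $q$, provided the target site is empty. A multi--species state is a pair $(\x,\kappa)$, where the word $\kappa$ lists the species. Jumps to empty sites leave $\kappa$ unchanged. In addition, when $x_k=x_{k+1}+1$, the letters $\kappa_k,\kappa_{k+1}$ are exchanged at rate $1$ if this lowers $\inv(\kappa)$, and at rate $q$ if this raises it.

In this section, $A_\tau$ is given by \eqref{amplitude} with $f(u,v)=1+quv-(1+q)u$. Put $\epsilon(w)=w^{-1}+qw-1-q$. For $\x,\y\in\mathbb{Z}^N$ define
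$$
K_t(\y,\x)=\left(\frac{1}{2\pi i}\right)^N\int_{\mathcal{C}_r}\cdots\int_{\mathcal{C}_r}\sum_{\tau\in S_N}A_\tau\prod_{j=1}^N\left[w_{\tau(j)}^{x_j-y_{\tau(j)}-1}e^{\epsilon(w_j)t}\right]dw_1\cdots dw_N,
$$
where $r$ is so small that $f(u,v)\neq0$ for $|u|,|v|\leq r$.

\begin{theorem}[{\cite[Theorem 4.1]{K}}]\label{ASEP}
Start the multi--species ASEP at $\y\in\mathcal{W}_N^+$, with the word distributed according to $\nu$. Then
$$
\Prob((\x,\kappa)\text{ at time }t)=q^{\inv(\kappa)}\,\frac{[N_1]_q^!\cdots[N_n]_q^!}{[N]_q^!}\,K_t(\y,\x).
$$
\end{theorem}

\begin{remark}\label{compareASEP}
The constant is printed in \cite{K} as $1/\prod_j[N_j]_q^!$, although the last step of the proof there gives $C_{\bN}$. Also, we have normalized $f$ and $\epsilon$ for the rates $1$ and $q$. In particular $\epsilon(1)=0$, as conservation of probability requires.
\end{remark}

\subsection{Proof of Theorem \ref{ASEP}}

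\subsubsection{Removing the species}

For fixed $\x$, each exchange of letters is in detailed balance with $\nu$. The exchanges therefore annihilate every product measure $p\otimes\nu$, and the full generator sends $p\otimes\nu$ to $(pQ)\otimes\nu$. So the law at time $t$ is $e^{tQ}(\y,\cdot)\otimes\nu$.

\subsubsection{The contour integral}

It remains to prove the Tracy--Widom formula $K_t=e^{tQ}$, as matrices indexed by $\mathcal{W}_N^+$. By section \ref{sec:Bethe}, the next two lemmas suffice.

\begin{lemma}\label{commute}
We have $\partial_tK_t=K_tQ=QK_t$.
\end{lemma}
\begin{proof}
The first equality is the usual Bethe Ansatz computation \cite{TW}. Write $u=K_t(\y,\cdot)$. Differentiating the integral gives
$$
\partial_tu(\x)=\sum_k\left[u(\x-e_k)+qu(\x+e_k)-(1+q)u(\x)\right].
$$
This differs from $(uQ)(\x)$ by the sum, over $k$ with $x_k=x_{k+1}+1$, of $u(\x-e_k)+qu(\x+e_{k+1})-(1+q)u(\x)$. Each such expression is the integral for $u(\x-e_k)$ with the factor $f(w_{\tau(k)},w_{\tau(k+1)})$ inserted. Coordinates $k$ and $k+1$ of $\x-e_k$ are equal, so it vanishes by Lemma \ref{cancel}.

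For the second equality, we reverse space and time. Put $j^*=N+1-j$ and $\x^*=(-x_N,\ldots,-x_1)$. The jump rates satisfy $Q(\y,\x)=Q(\x^*,\y^*)$. This includes the diagonal, which is $-(1+q)$ times the number of clusters of adjacent particles. In the $\tau$--term of $K_t(\y,\x)$, substitute $w_{\tau(j)}=v_{j^*}$, and define $\rho\in S_N$ by $\rho(\tau(j)^*)=j^*$. Then $A_\tau(w)=A_\rho(v)$ by \eqref{amplitude}, and with $i=\tau(j)^*$ we have $x_j-y_{\tau(j)}=y^*_i-x^*_{\rho(i)}$. The term thus becomes the $\rho$--term of $K_t(\x^*,\y^*)$. Hence $K_t(\y,\x)=K_t(\x^*,\y^*)$, and
$$
\partial_tK_t(\y,\x)=(K_tQ)(\x^*,\y^*)=(QK_t)(\y,\x).
$$
\end{proof}

\begin{lemma}\label{ASEPinitial}
The matrix $K_0$ is the identity.
\end{lemma}
\begin{proof}
We use induction on $N$. The case $N=1$ is Cauchy's formula. For $N\geq2$, let $J=K_0-\mathrm{Id}$, which commutes with $Q$ by Lemma \ref{commute}. Put
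$$
d=\sum_k(y_k-x_k),\qquad h(\y,\x)=d-(y_{N-1}-y_N)=\sum_{k\leq N-2}y_k+2y_N-\sum_kx_k .
$$

First suppose that $h(\y,\x)<0$. Since $A_\tau$ is holomorphic inside the contours, the $\tau$--term of $K_0(\y,\x)$ vanishes unless all the numbers $y_{\tau(j)}-x_j$ are non--negative. In that case each is at most their sum $d$, and
$$
y_{\tau(N)}\leq x_N+d\leq x_{\tau^{-1}(N)}+d\leq y_N+d<y_{N-1}.
$$
So only permutations with $\tau(N)=N$ contribute. For these, $A_\tau$ does not involve $w_N$, and their terms add up to $1_{\{x_N=y_N\}}$ times the kernel for $N-1$ particles. By the induction hypothesis, $J(\y,\x)=0$.

If $J\neq0$, we may therefore choose $(\y,\x)$ with $J(\y,\x)\neq0$ and $h(\y,\x)$ minimal. Let $\y'=\y-e_N\in\mathcal{W}_N^+$, so that $h(\y',\x)=h(\y,\x)-2$. A single jump in either argument of $(\y',\x)$ raises $h$ by at most $1$, except for the jump from $\y'$ to $\y$. By minimality, only that jump contributes to the $(\y',\x)$ entry of the commutator:
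$$
0=(QJ-JQ)(\y',\x)=Q(\y',\y)J(\y,\x)=J(\y,\x).
$$
This contradiction proves the lemma, and with it Theorem \ref{ASEP}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Borodin and A. Bufetov, ASEP via Mallows coloring, arXiv:2408.16585.

\bibitem{BCPS} A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, Spectral theory for the $q$--Boson particle system, \emph{Compos. Math.} 151 (2015), 1--67.

\bibitem{B} A. Bufetov, Interacting particle systems and random walks on Hecke algebras, arXiv:2003.02730.

\bibitem{GO} A. Gnedin and G. Olshanski, $q$--exchangeability via quasi--invariance, \emph{Ann. Probab.} 38 (2010), 2103--2135.

\bibitem{KL} M. Korhonen and E. Lee, The transition probability and the probability for the left--most particle's position of the $q$--TAZRP, arXiv:1308.4769.

\bibitem{K} J. Kuan, Probability distributions of multi--species $q$--TAZRP and ASEP as double cosets of parabolic subgroups, arXiv:1801.02313.

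\bibitem{KFus} J. Kuan, Stochastic fusion of interacting particle systems and duality functions, arXiv:1908.02359.

\bibitem{L} T. M. Liggett, Coupling the simple exclusion process, \emph{Ann. Probab.} 4 (1976), 339--356.

\bibitem{SW} T. Sasamoto and M. Wadati, Exact results for one--dimensional totally asymmetric diffusion models, \emph{J. Phys. A} 31 (1998), 6057--6071.

\bibitem{T} Y. Takeyama, Algebraic construction of multi--species $q$--Boson system, arXiv:1507.02033.

\bibitem{TW} C. A. Tracy and H. Widom, Integral formulas for the asymmetric simple exclusion process, \emph{Comm. Math. Phys.} 279 (2008), 815--844; erratum, 304 (2011), 875--878.

\bibitem{TW2} C. A. Tracy and H. Widom, On the asymmetric simple exclusion process with multiple species, arXiv:1105.4906.

\bibitem{WW} D. Wang and D. Waugh, The transition probability of the $q$--TAZRP ($q$--Bosons) with inhomogeneous jump rates, \emph{SIGMA} 12 (2016), 037; arXiv:1512.01612.

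\end{thebibliography}

\end{document}
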